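\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\hchi}{\widehat{\chi}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\begin{document}
\title[Anticyclotomic $p$-adic $L$-functions of non-critical slope]{A short construction of anticyclotomic $p$-adic $L$-functions of non-critical slope}
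\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of C.-H.~Kim's theorem that a square root of the anticyclotomic $p$-adic $L$-function of a form of non-critical slope is obtained by evaluating an overconvergent quaternionic form at Gross points of conductor $p$. The $p$-adic analysis is reduced to one inequality for $U_p$. The Gross point is read as a basis of a quadratic order, and in the resulting coordinate the critical characters become polynomials. Interpolation then follows by substitution into the explicit Waldspurger formula of Chida--Hsieh. It holds as an equality for every non-critical slope, and Kim's congruence is a consequence.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Stevens obtains the cyclotomic $p$-adic $L$-function of a modular form as a value of a distribution-valued modular symbol; see \cite{PS}. Kim \cite{Kim} found the anticyclotomic counterpart, in which the symbol is replaced by a form on a definite quaternion algebra and is evaluated at an explicit Gross point. He proves the interpolation property as a congruence, which gives an equality in weight two and in slope zero.

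The values of an overconvergent form are distributions on $\Z_p$, whereas a $p$-adic $L$-function lives on a Galois group. Our proof starts from the passage between the two.
\begin{ques}
Which coordinate on the Galois group does the Gross point provide?
\end{ques}
At $p$, the Gross point of conductor $p^n$ is a basis $(p^n\omega,1)$ of the order of conductor $p^n$, and the coordinate is $z\mapsto 1+p^n\omega z$. This map is not a homomorphism. It has, however, two useful properties. The cosets defining $U_p$ are Galois cosets, which gives the distribution relation. Also, the character $(t/\overline t)^m$, made homogeneous of degree $k-2=2r$, becomes
\[
(1+p^n\omega z)^{r+m}(1+p^n\overline\omega z)^{r-m}.
\]
For critical $m$ this is a polynomial of degree at most $k-2$, and on such polynomials the overconvergent form agrees with the classical one. No approximation is therefore needed to evaluate the distribution at a critical character.

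\subsection{The setting}\label{subsec:setting}
Let $p$ be an odd prime and $N$ a positive integer prime to $p$. Let $k=2r+2\geq2$ be even, and identify $\C$ with $\C_p$. Let $f\in S_k(\Gamma_0(Np))$ be a newform, or a $p$-stabilization of a newform of level $N$; put $n_p=1$ in the first case and $n_p=0$ in the second. We assume that
\[
U_pf=\alpha f,\qquad h:=\mathrm{ord}_p(\alpha)<k-1 .
\]
Let $K\subset\C$ be an imaginary quadratic field of discriminant $-D_K$ prime to $Np$. Write $N=N^+N^-$, where the primes dividing $N^+$ are split and those dividing $N^-$ are inert. As in \cite{Kim}, we assume that $N^-$ is a product of an odd number of distinct primes. Fix a factorization $N^+\cO_K=\mathfrak N^+\overline{\mathfrak N^+}$ into coprime ideals. Let $B$ be the definite quaternion algebra of discriminant $N^-$.

We write $\tG_n$ for the ring class group of conductor $p^n$, $\tG_\infty$ for the inverse limit, and $\Gamma_\infty\simeq\Z_p$ for its quotient corresponding to the anticyclotomic $\Z_p$-extension $K_\infty/K$.

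Let $E$ be a closed subfield of $\C_p$ containing the Hecke eigenvalues of $f$. Our coefficient modules (\S\ref{sec:coeff}) are the locally analytic distributions $\mathscr D_k$, the rigid analytic distributions $\mathbf D_k$, and $L_k\simeq\mathrm{Sym}^{k-2}(E^2)$. We write $S(V)$ for the $V$-valued forms on $B$ of level $N^+p$. The Jacquet--Langlands correspondence attaches to $f$ an eigenform $\phi_f\in S(L_k)$, unique up to a scalar. We scale it to take values in $L_k(\cO_E)=\mathrm{Sym}^{k-2}(\cO_E^2)$.

\subsection{Control theorems}
Let $S^{(<k-1)}$ denote the union of the kernels of $Q(U_p)$ on $S$, where $Q\in E[T]$ runs over the polynomials all of whose roots have valuation $<k-1$. Define $S^{(0)}$ likewise, with roots of valuation $0$. The next two statements are \cite[Theorem 1.5 and Corollary 1.7]{Kim}.

\begin{thm}\label{thm:control}
Restriction of distributions gives Hecke-equivariant isomorphisms
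\[
S(\mathscr D_k)^{(<k-1)}\xrightarrow{\ \simeq\ }S(\mathbf D_k)^{(<k-1)}\xrightarrow{\ \simeq\ }S(L_k)^{(<k-1)}.
\]
\end{thm}

\begin{cor}\label{cor:integral}
They restrict to isomorphisms
\[
S(\mathscr D_k(\cO_E))^{(0)}\xrightarrow{\ \simeq\ }S(\mathbf D_k(\cO_E))^{(0)}\xrightarrow{\ \simeq\ }S(L_k(\cO_E))^{(0)}.
\]
\end{cor}

In particular, $\phi_f$ has a unique lift $\Phi_f\in S(\mathscr D_k)$ with $U_p\Phi_f=\alpha\Phi_f$.

\subsection{The $p$-adic $L$-function and its values}
We call a Hecke character $\chi$ of $K$ \textbf{critical} if it is trivial on $\mathbb A_\Q^\times$, has conductor $p^s$ with $s\geq0$, and satisfies $\chi_\infty(t)=(t/\overline t)^m$ with $|m|\leq r$. Its $p$-adic avatar $\hchi(\xi)=\chi(\xi)(\xi_p/\overline{\xi}_p)^m$, for $\xi\in\widehat K^\times$, is a character of $\tG_\infty$. Put
\begin{align*}
\mathcal L(f,\chi):={}&(r+m)!\,(r-m)!\cdot\frac{L(f/K,\chi,k/2)}{\Omega_{f,N^-}}\cdot e_p(f,\chi)^{2-n_p}\\
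&\times\frac{(p^sD_K)^{k-1}}{\alpha^{2s}}\cdot\frac{u_K^2}{\sqrt{D_K}}\cdot\epsilon_p(f)\,(-1)^m\chi(\mathfrak N^+).
\end{align*}
Here the $L$-function and the local root number $\epsilon_p(f)$ are those of the newform underlying $f$, $u_K=\#\cO_K^\times/2$, $\Omega_{f,N^-}$ is the period of \cite[(4.3)]{CH} (see \S\ref{subsec:CH}), and
\[
e_p(f,\chi)=\begin{cases}
1&\text{if }s>0,\\
(1-\chi(\mathfrak p)p^r\alpha^{-1})(1-\chi(\overline{\mathfrak p})p^r\alpha^{-1})&\text{if $s=0$ and $p=\mathfrak p\overline{\mathfrak p}$ splits},\\
1-p^{2r}\alpha^{-2}&\text{if $s=0$ and $p$ is inert}.
\end{cases}
\]

\begin{thm}\label{thm:main}
Let $\varsigma^{(1)}\in\widehat B^\times$ be the explicit Gross point (Definition \ref{def:gross}).
\begin{enumerate}
\item The distribution $\Phi_f(\varsigma^{(1)})$ is $h$-admissible, as is every value of $\Phi_f$.
\item The values of $\Phi_f$ at $\varsigma^{(1)}$ and its $\tG_1$-conjugates form a distribution $\tmu_f$ on $\tG_\infty$ (Definition \ref{def:mu}), whose image $\mu_f$ on $\Gamma_\infty$ is $h$-admissible.
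\item For every critical $\chi$ we have $\tmu_f(\hchi)^2=\mathcal L(f,\chi)$.
\item For every critical $\chi$ and $n\geq\max(s,1)$, the theta element $\theta_n$ (Definition \ref{def:theta}) and the square root $\sqrt{\mathcal L(f,\chi)}:=\tmu_f(\hchi)$ satisfy
\[
\binom{k-2}{r+m}\hchi(\theta_n)\equiv\binom{k-2}{r+m}\sqrt{\mathcal L(f,\chi)}\pmod{p^n\alpha^{-n}\cO_{\C_p}}.
\]
This is an equality if $k=2$. If $h<1$, in particular if $f$ is ordinary, it becomes an equality as $n\to\infty$.
\end{enumerate}
\end{thm}

Thus $\mu_f$ is one half of the $p$-adic $L$-function $L_p(K_\infty,f):=\mu_f*\mu_f^{-1}$, where $\mu_f^{-1}$ denotes the image of $\mu_f$ under inversion on $\Gamma_\infty$.

\begin{rem}[on the formulation]
Parts (1), (2) and (4) make up Kim's main theorem \cite[Theorem 1.8 with Corollary 8.9]{Kim}, and part (3) strengthens it. There are two differences in the statement.
\begin{enumerate}
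\item Theorem 1.8 of \cite{Kim} names only the point $\varsigma^{(1)}$, but its interpolation property concerns theta elements summed over all of $\tG_n$ \cite[Definition 7.10]{Kim}. These involve the conjugates of $\varsigma^{(1)}$, so we display them. Without them the interpolation property is false; see \S\ref{subsec:example}.
\item Our constants are normalized as in \cite{CH}. Kim rescales the pairing and the test vectors, uses the index $i=r+m$, and includes the twist $\varepsilon^r$ of \S\ref{sec:construction} in the avatar.
\end{enumerate}
\end{rem}

\subsection{Comparison with earlier work}
\begin{itemize}
\item Theta elements in weight two are due to Bertolini--Darmon \cite{BD}, building on Gross \cite{Gross}. For $p$-new forms of higher weight, Bertolini--Darmon--Iovita--Spiess \cite{BDIS} transport a distribution from $\mathbb P^1(\Q_p)$ to the torus by an orbit map. Our coordinate is such an orbit map.
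\item Chida--Hsieh \cite{CH} construct the explicit Gross points and evaluate finite character sums over them (Theorem \ref{thm:CH}). This identity of complex numbers is our link to $L$-values, as it is Kim's. It and the Jacquet--Langlands correspondence are the only substantial results quoted in the proof. For ordinary forms, \cite{CH} reaches the characters of infinite order by a congruence between theta elements of different weights.
\item Kim's proof \cite{Kim} uses that congruence, M.~Greenberg's lifting through a filtration \cite{Greenberg}, a comparison lemma from \cite{PS2}, an admissibility lemma from \cite{PS}, and the theorem of Amice--V\'elu and Vi\v sik. None of these five is used here.
\item The reason for the control theorem, that $U_p$ is divisible by $p^{k-1}$ on the kernel of specialization, is well known; see \cite{PS} and \cite[Proposition 4]{Buzzard}. We only put it in a form (Lemma \ref{lem:estimate}) that gives both control isomorphisms, admissibility and integrality together.
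\item Closest to \S\S\ref{sec:construction}--\ref{sec:interpolation} is the work of Hern\'andez--Molina \cite{HM}. They regard the coefficient polynomials as functions on the torus, and obtain locally polynomial distributions with an interpolation formula over totally real fields. Their tools are group cohomology and fundamental classes, and their overconvergent extension is carried out in the ordinary case. Monomials in the two eigencoordinates of the torus are also used for Heegner classes in \cite{JLZ}, and \cite{Loeffler} derives norm relations from open orbits in general. We claim no novelty for these ideas. In the present setting they reduce to the matrix computations of Lemmas \ref{lem:basis} and \ref{lem:orbit}.
\end{itemize}

\subsection{Organization}
Section \ref{sec:gross} describes the Gross points as bases, and \S\ref{sec:coeff} defines the coefficient modules. Section \ref{sec:control} proves the control theorems and Theorem \ref{thm:main}(1). Part (2) is proved in \S\ref{sec:construction}, and parts (3) and (4) in \S\ref{sec:interpolation}. Section \ref{sec:remarks} comments on the statement and is not part of the proof.

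\section{Explicit Gross points as bases}\label{sec:gross}

\subsection{The points}
We make the choices of \cite[\S\S2.1--2.2]{CH}. Write $\Nm$ for the reduced norm, and $|\cdot|_{\mathbb A}$ for the product of the absolute values at the finite places of $\Q$. Let $\delta=\sqrt{-D_K}$ and $\vartheta=(D'+\delta)/2$, where $D'=D_K$ for odd $D_K$ and $D'=D_K/2$ otherwise. Then $\cO_K=\Z[\vartheta]$. Write $B=K\oplus KJ$ with $Jt=\overline tJ$ for $t\in K$, where $\beta=J^2$ is a negative rational number that is the square of a unit at the primes dividing $pN^+$ and a unit at those dividing $D_K$. Fix $\sqrt\beta$. For $q\mid pN^+$, identify $B_q$ with $\mathrm M_2(\Q_q)$ by
\[
\vartheta=\begin{pmatrix}\vartheta+\overline\vartheta&-\vartheta\overline\vartheta\\1&0\end{pmatrix},\qquad
J=\sqrt\beta\begin{pmatrix}-1&\vartheta+\overline\vartheta\\0&1\end{pmatrix}.
\]
For the other $q\nmid N^-$, the identification sends $\cO_K$ into $\mathrm M_2(\Z_q)$. Let $R$ be the Eichler order of level $N^+p$ that is upper triangular modulo $N^+p$, and put $I=R_p^\times$.

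\begin{defn}[Explicit Gross points]\label{def:gross}
For $n\geq1$, the element $\varsigma^{(n)}\in\widehat B^\times$ has component $1$ at $q\nmid pN^+$. At $q\mid N^+$ it has component $\delta^{-1}\smat{\vartheta}{\overline\vartheta}11$, with entries in $K_{\mathfrak q}=\Q_q$ for $\mathfrak q\mid\mathfrak N^+$. At $p$ it is
\[
\varsigma_p^{(n)}=\smat01{-1}0\smat{p^n}001\quad(p\text{ inert}),\qquad
\varsigma_p^{(n)}=\smat{\vartheta_{\mathfrak p}}{-1}10\smat{p^n}001\quad(p\text{ split}),
\]
where $\vartheta_{\mathfrak p}\in\Z_p$ is the image of $\vartheta$ under $K\subset\C_p$.
\end{defn}

At $q\mid N^+$ the component has unit determinant and diagonalizes $\vartheta$. Hence, with $C=\prod_{q\neq p}\cO_{K,q}^\times$,
\begin{equation}\label{eq:tame}
(\varsigma^{(n)})^{-1}C\varsigma^{(n)}\subset\prod_{q\neq p}R_q^\times,\qquad|\Nm\varsigma^{(n)}|_{\mathbb A}=p^{-n}.
\end{equation}

\begin{lem}\label{lem:basis}
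There are a $\Z_p$-basis $(\omega,1)$ of $\cO_{K,p}$ and a linear identification $\Q_p^2=K_p$ under which $K_p\subset B_p$ acts by multiplication, $Jv=-\sqrt\beta\,\overline v$, and
\[
\varsigma_p^{(n)}\col z1=1+p^n\omega z .
\]
\end{lem}
\begin{proof}
For inert $p$, send $\col xy$ to $x-y\overline\vartheta$ and take $\omega=\overline\vartheta$. For split $p$, use the negative of this map and take $\omega=\overline\vartheta-\vartheta_{\mathfrak p}$. The last formula is then immediate. With $\tau=\vartheta+\overline\vartheta$, the other two assertions are the identities
\[
\vartheta(x-y\overline\vartheta)=(\tau x-\vartheta\overline\vartheta y)-x\overline\vartheta,\qquad
-(x-y\vartheta)=(-x+\tau y)-y\overline\vartheta.\qedhere
\]
\end{proof}

\subsection{The coordinate on the Galois group}
Let $\cO_n=\Z+p^n\cO_K$. Then $\tG_n=K^\times\backslash\widehat K^\times/\cO_{n,p}^\times C$ and $\tG_\infty=K^\times\backslash\widehat K^\times/\Z_p^\times C$. For $n\geq1$ we have $\cO_n^\times=\{\pm1\}$, so
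\[
H_n:=\ker(\tG_\infty\to\tG_n)=\cO_{n,p}^\times/\Z_p^\times .
\]
Since $\cO_{n,p}^\times=\Z_p^\times+p^n\omega\Z_p$, the map $z\mapsto1+p^n\omega z$ is an analytic chart from $\Z_p$ onto $H_n$.

\section{Coefficients}\label{sec:coeff}

\subsection{The semigroup}
Let $\Sigma^{(n)}$ be the set of $\gamma=\smat abcd\in\mathrm M_2(\Z_p)$ with $p\mid c$, $p\nmid d$ and $\mathrm{ord}_p(\det\gamma)=n$. Then $\Sigma^{(0)}=I$, and $\Sigma=\bigcup_n\Sigma^{(n)}$ is a semigroup. It acts on $\Z_p$ and on functions on $\Z_p$ by
\[
\gamma(z)=\frac{az+b}{cz+d},\qquad(F|\gamma)(z)=(cz+d)^{k-2}F(\gamma(z)).
\]
Put $\gamma_{n,x}=\smat{p^n}x01$. For $\gamma\in\Sigma^{(n)}$ and $x\in\Z_p$,
\begin{equation}\label{eq:cosets}
\gamma\in\gamma_{n,x}I\iff\gamma(0)\equiv x\pmod{p^n}.
\end{equation}
Indeed, the rows of $\gamma_{n,x}^{-1}\gamma$ are $p^{-n}(a-xc,\,b-xd)$ and $(c,d)$, and $d(a-xc)=\det\gamma+c(b-xd)$.

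\subsection{Distributions}
Let $A_0=E\langle z\rangle$ be the Tate algebra with its Gauss norm $\|\cdot\|_0$. Let $A_n$ be the space of functions $F:\Z_p\to E$ with $F(x+p^nz)\in A_0$ for all $x\in\Z_p$, normed by $\|F\|_n=\max_x\|F(x+p^nz)\|_0$. If $\psi\in\Z_p\langle z\rangle$, then $\psi(x+p^nz)\in\psi(x)+p^n\Z_p\langle z\rangle$. So multiplication by $\psi$ and substitution of $\psi$ preserve $A_n$, and
\begin{equation}\label{eq:subst}
\|\psi F\|_n\leq\|F\|_n,\qquad\|F\circ\psi\|_n\leq\|F\|_n .
\end{equation}
In particular, $\Sigma$ acts on $A_n$ without increasing norms.

Let $\mathbf D_k$ be the continuous dual of $A_0$. Let $\mathscr D_k$ be the space of functionals on $\bigcup_nA_n$ that are continuous on each $A_n$. Write $\|\mu\|_n$ for the dual norms, so that $\|\mu\|_0=\sup_j|\mu(z^j)|$. Throughout, $D$ denotes either module, and the index $n$ of a norm is understood to be $0$ when $D=\mathbf D_k$. The space $D$ is complete for these norms, and $D(\cO_E)$ is the set where all of them are at most $1$.

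We call $\mu\in\mathscr D_k$ \textbf{$h$-admissible} if $\|\mu\|_n=O(p^{nh})$. Since $(z-x)^j\mathbf 1_{x+p^n\Z_p}$ has norm $p^{-nj}$ in $A_n$, this implies the bounds
\[
\sup_x|\mu((z-x)^j\mathbf 1_{x+p^n\Z_p})|=O(p^{n(h-j)})
\]
required in \cite[Definition 7.1]{Kim}.

Let $L_k$ be the dual of the space of polynomials of degree $\leq k-2$. We identify it with $\mathrm{Sym}^{k-2}(E^2)$ by $\ell\mapsto\ell((Y-zX)^{k-2})$; thus $\ell\in L_k(\cO_E)$ means that this polynomial in $X,Y$ has coefficients in $\cO_E$. The semigroup acts on all three modules by $(\gamma\mu)(F)=\mu(F|\gamma)$. The specialization map $\mathrm{sp}:D\to L_k$ is restriction. It is onto, because the derivatives at $0$ belong to $D$.

\section{Overconvergent forms and control theorems}\label{sec:control}

\subsection{Quaternionic forms}
For a $\Sigma$-module $V$, let $S(V)$ be the set of functions $\Psi:B^\times\backslash\widehat B^\times\to V$ with $\Psi(gu)=u_p^{-1}\Psi(g)$ for $u\in\widehat R^\times$. The element $\gamma\Psi(g\gamma)$ depends only on the coset $\gamma I$, and
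\begin{equation}\label{eq:U}
(U_p^n\Psi)(g)=\sum_{\gamma\in\Sigma^{(n)}/I}\gamma\Psi(g\gamma).
\end{equation}
For $n=1$ this defines $U_p$. The general case follows from \eqref{eq:cosets} and $\gamma_{n,x}\gamma_{1,y}=\gamma_{n+1,x+p^ny}$.

Let $g_i$ represent the finite set $B^\times\backslash\widehat B^\times/\widehat R^\times$. Evaluation at the $g_i$ identifies $S(V)$ with $\bigoplus_iV^{\Delta_i}$, where $\Delta_i=g_i^{-1}B^\times g_i\cap\widehat R^\times$. These groups are finite because $B$ is definite, and averaging over them shows that $\mathrm{sp}:S(D)\to S(L_k)$ is onto. As $I$ acts on $D$ by isometries, the norms $\|\Psi\|_n=\max_g\|\Psi(g)\|_n$ are finite. The space $S(D)$ is complete for them, and $U_p$ does not increase them.

\subsection{The estimate}
\begin{lem}\label{lem:estimate}
For $\Psi\in S(D)$ and $n,\nu\geq0$,
\[
\|U_p^{n+\nu}\Psi\|_n\leq\sup_{g,\,j\geq0}\ p^{-\nu j}\,|\Psi(g)(z^j)| .
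\]
\end{lem}
\begin{proof}
For $F\in A_n$, write $F(x+p^nz)=\sum_jc_{x,j}z^j$, so that $|c_{x,j}|\leq\|F\|_n$. By \eqref{eq:U},
\[
(U_p^{n+\nu}\Psi)(g)(F)=\sum_{0\leq x<p^{n+\nu}}\ \sum_{j\geq0}c_{x,j}\,p^{\nu j}\,\Psi(g\gamma_{n+\nu,x})(z^j).\qedhere
\]
\end{proof}

\subsection{Proofs of the control theorems and of admissibility}
\begin{proof}[Proof of Theorem \ref{thm:control}]
Let $\mathcal K$ be the kernel of $\mathrm{sp}$ on $S(D)$; it is closed and stable under $U_p$. For $\Psi\in\mathcal K$, only the terms with $j\geq k-1$ contribute in Lemma \ref{lem:estimate}. Hence $\|U_p^i\Psi\|_n=O(p^{-i(k-1)})$ as $i\to\infty$, for each $n$.

Suppose that the roots of $Q\in E[T]$ have valuation at most $h'<k-1$. Multiplying geometric series gives $1/Q(T)=\sum e_iT^i$ with $|e_i|=O(p^{ih'})$. So $\sum e_iU_p^i$ converges on $\mathcal K$ and is inverse to $Q(U_p)$ there. If $\phi\in S(L_k)$ is killed by $Q(U_p)$ and $\Psi\in S(D)$ is any lift, then $Q(U_p)\Psi\in\mathcal K$, and
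\[
\Psi-\big(Q(U_p)|_{\mathcal K}\big)^{-1}Q(U_p)\Psi
\]
is the unique lift of $\phi$ killed by $Q(U_p)$. Thus $S(D)^{(<k-1)}\to S(L_k)^{(<k-1)}$ is bijective for both choices of $D$, and so both maps in the theorem are bijective. They are Hecke-equivariant because they come from maps of $\Sigma$-modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Lemma \ref{lem:estimate} with $\nu=0$ gives
\[
\|\Phi_f\|_n=|\alpha|^{-n}\|U_p^n\Phi_f\|_n\leq p^{nh}\|\Phi_f\|_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integral}]
Restriction preserves integrality. It remains to show that $\Phi\in S(D)^{(0)}$ is integral if $\mathrm{sp}(\Phi)$ is. In that case $|\Phi(g)(1)|\leq1$ for all $g$, since $\Phi(g)(1)$ is the coefficient of $Y^{k-2}$ in $\mathrm{sp}(\Phi)(g)$. This bound is preserved by $U_p$, because $1|\gamma_{1,x}=1$.

A polynomial with unit roots is a scalar multiple of $1-TQ_1(T)$ with $Q_1\in\cO_E[T]$. So for some such $Q_1$ we have $\Phi=U_p^iQ_1(U_p)^i\Phi$ for all $i$. Lemma \ref{lem:estimate}, applied to $Q_1(U_p)^{n+\nu}\Phi$, gives $\|\Phi\|_n\leq\max(1,p^{-\nu}\|\Phi\|_0)$. Now let $\nu\to\infty$.
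\end{proof}

\section{Construction of $p$-adic $L$-functions}\label{sec:construction}

\subsection{The distribution}
The character $\varepsilon(\xi)=\Nm(\xi_p)\,|\Nm\xi|_{\mathbb A}$ of $K^\times\backslash\widehat K^\times/C$ takes values in $\Z_p^\times$ and agrees with $\Nm$ on $\cO_{K,p}^\times$. If $F$ is a locally analytic function on $\tG_\infty$, then $\varepsilon^rF$ is therefore homogeneous of degree $k-2$ under $\Z_p^\times$. For $\xi\in\widehat K^\times$ and $n\geq1$, put
\[
F_{\xi,n}(z)=(\varepsilon^rF)\big(\xi(1+p^n\omega z)\big).
\]

\begin{defn}[The distribution]\label{def:mu}
We set
\[
\tmu_f(F)=\alpha^{-1}\sum_{\xi\in\tG_1}\Phi_f(\xi\varsigma^{(1)})(F_{\xi,1}),
\]
and let $\mu_f$ be the push-forward of $\tmu_f$ along $\kappa:\tG_\infty\to\Gamma_\infty\simeq\Z_p$.
\end{defn}

Sums over $\tG_n$ are taken over representatives in $\widehat K^\times$. Proposition \ref{prop:level} shows that the choice does not matter.

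\begin{lem}\label{lem:orbit}
Let $1\leq l\leq n$ and $t\in\cO_{l,p}^\times$, and put $\gamma=(\varsigma_p^{(l)})^{-1}t\varsigma_p^{(n)}$.
\begin{enumerate}
\item We have $\gamma\in\Sigma^{(n-l)}$ and $F_{\xi,l}|\gamma=F_{\xi t,n}$.
\item Let $l=1$ and $t=1+p\omega x$. As $x$ runs over $0,\dots,p^{n-1}-1$, the matrices $\gamma$ represent $\Sigma^{(n-1)}/I$ and the elements $t$ represent $H_1/H_n$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:basis}, the columns of $\gamma=\smat abcd$ are the coordinates of $tp^n\omega$ and of $t$ in the basis $(p^l\omega,1)$. We have $tp^n\omega\in p^l\cO_{K,p}$, $t\in\Z_p^\times+p^l\omega\Z_p$ and $\det\gamma=p^{n-l}\Nm t$. Hence $\gamma\in\Sigma^{(n-l)}$, and
\[
t(1+p^n\omega z)=(cz+d)\big(1+p^l\omega\gamma(z)\big).
\]
Part (1) follows by homogeneity. In (2) we have $\gamma(0)=x$, so $\gamma\in\gamma_{n-1,x}I$ by \eqref{eq:cosets}. The display then shows that, in the chart on $H_1$, the coset $tH_n$ is the disc $\gamma(\Z_p)=x+p^{n-1}\Z_p$.
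\end{proof}

\begin{prop}\label{prop:level}
For every $n\geq1$,
\[
\tmu_f(F)=\alpha^{-n}\sum_{\xi\in\tG_n}\Phi_f(\xi\varsigma^{(n)})(F_{\xi,n}),
\]
and each term depends only on the class of $\xi$ in $\tG_n$.
\end{prop}
\begin{proof}
In the notation of Lemma \ref{lem:orbit}, we have $\xi\varsigma^{(l)}\gamma=\xi t\varsigma^{(n)}$, so
\[
\big(\gamma\Phi_f(\xi\varsigma^{(l)}\gamma)\big)(F_{\xi,l})=\Phi_f(\xi t\varsigma^{(n)})(F_{\xi t,n}).
\]
For $l=n$ we have $\gamma\in I$, and this says that the term of $\xi$ is invariant under $\cO_{n,p}^\times$. It is invariant under $K^\times$ by definition and under $C$ by \eqref{eq:tame}. For $l=1$, sum over the elements $t$ of Lemma \ref{lem:orbit}(2). By \eqref{eq:U}, the left sides add up to $\alpha^{n-1}\Phi_f(\xi\varsigma^{(1)})(F_{\xi,1})$. Summing over $\xi\in\tG_1$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
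Only admissibility is left. Since $p$ is odd, $\log$ maps $1+p\cO_{K,p}$ isomorphically onto $p\cO_{K,p}$. On this group $\kappa$ is therefore $\log$ followed by a $\Z_p$-linear map $p\cO_{K,p}\to\Z_p$. Expanding the logarithm shows that $\psi_\xi(z):=\kappa(\xi(1+p\omega z))$ lies in $\Z_p\langle z\rangle$. For $F\in A_n$,
\[
(F\circ\kappa)_{\xi,1}(z)=\varepsilon(\xi)^r\,\Nm(1+p\omega z)^r\,F(\psi_\xi(z))
\]
has norm at most $\|F\|_n$ in $A_n$, by \eqref{eq:subst}. Hence $\|\mu_f\|_n\leq|\alpha|^{-1}\|\Phi_f\|_n=O(p^{nh})$.
\end{proof}

\subsection{Theta elements}
Replacing each $F_{\xi,n}$ in Proposition \ref{prop:level} by its value at $0$ gives a Riemann sum for $\tmu_f$.
\begin{defn}[Theta elements]\label{def:theta}
For a set $\Xi_n\subset\widehat K^\times$ of representatives of $\tG_n$, put
\[
\theta_n=\alpha^{-n}\sum_{\xi\in\Xi_n}\varepsilon(\xi)^r\,\phi_f(\xi\varsigma^{(n)})(1)\,[\xi]\in E[\tG_\infty].
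\]
\end{defn}
The function $g\mapsto\phi_f(g)(1)$ is the component $\phi_f^{[0]}$ of \cite{Kim}. Theorem \ref{thm:main}(4) holds for every choice of $\Xi_n$.

\section{The interpolation formula}\label{sec:interpolation}
A distribution over $E$ extends uniquely to one over $\C_p$. By the uniqueness of $\Phi_f$, the construction is compatible with this extension. We may thus take $E=\C_p=\C$.

\subsection{The formula of Chida and Hsieh}\label{subsec:CH}
Let $W$ be the space of homogeneous polynomials of degree $2r$ in $\C[X,Y]$, with basis $\mathbf v_m=X^{r-m}Y^{r+m}$ for $|m|\leq r$. An element $\eta=t+t'J$ of $B^\times$ acts on $W$ by
\[
(\rho(\eta)P)(X,Y)=\Nm(\eta)^{-r}P(tX+\overline{t'}Y,\ \beta t'X+\overline tY).
\]
This action preserves the bilinear form with $\langle\mathbf v_m,\mathbf v_{-m}\rangle=(-1)^{r+m}\binom{2r}{r+m}^{-1}$ and $\langle\mathbf v_m,\mathbf v_{m'}\rangle=0$ for $m'\neq-m$. Put $\mathbf v_m^*=\sqrt\beta^{\,-m}D_K^r\mathbf v_m$.

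Let $\mathbf f:\widehat B^\times/\widehat R^\times\to W$ be the $p$-stabilized complex form attached to $f$ in \cite[\S3]{CH}. Its Hecke eigenvalue at a prime $q\nmid N$ is $q^{-r}a_q(f)$. In particular,
\[
\mathbf f(\eta g)=\rho(\eta)\mathbf f(g),\qquad\sum_{x=0}^{p-1}\mathbf f(g\gamma_{1,x})=p^{-r}\alpha\,\mathbf f(g).
\]

\begin{thm}[{\cite[Proposition 4.3]{CH}}]\label{thm:CH}
For critical $\chi$ and $n\geq\max(s,1)$, the sum
\[
\Theta_n(\chi)=\Big(\frac{p^r}{\alpha}\Big)^n\sum_{\xi\in\tG_n}\chi(\xi)\,\langle\mathbf v_m^*,\mathbf f(\xi\varsigma^{(n)})\rangle
\]
satisfies $\Theta_n(\chi)^2=\mathcal L(f,\chi)$.
\end{thm}

This explicit Waldspurger formula has no hypothesis on the slope. Up to a constant depending on $k$, the period $\Omega_{f,N^-}$ is the Petersson norm of the newform underlying $f$ divided by the self-pairing of the newform underlying $\mathbf f$. Both sides therefore scale alike when $\mathbf f$ is rescaled.

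\subsection{Complex and $p$-adic quaternionic forms}
Using the map $K_p\to\C_p$, we regard $W$ as a space of functions on $K_p=\Q_p^2$ by setting $X(v)=\overline v$ and $Y(v)=\sqrt\beta\,v$. By Lemma \ref{lem:basis}, the element $\Nm(\eta)\eta^{-1}=\overline t-t'J$ sends $v$ to $\overline tv+\sqrt\beta\,t'\overline v$. It thus pulls $X$ back to $tX+\overline{t'}Y$ and $Y$ back to $\beta t'X+\overline tY$, so that
\begin{equation}\label{eq:rho}
\rho(\eta)P=\Nm(\eta)^r\,P\circ\eta^{-1}.
\end{equation}
Also $\mathbf v_m^*=c_0P_m$, where $P_m(v)=v^{r+m}\overline v^{\,r-m}$ and $c_0=(\sqrt\beta D_K)^r$.

For $g\in\widehat B^\times$, put $P^g(z)=P(g_p\col z1)$. The map $P\mapsto P^g$ is an isomorphism from $W$ onto the polynomials of degree $\leq k-2$. Hence we can define $\phi(g)\in L_k$ by
\begin{equation}\label{eq:avatar}
\phi(g)(P^g)=c_0\,|\Nm g|_{\mathbb A}^{-r}\,\langle P,\mathbf f(g)\rangle\qquad(P\in W).
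\end{equation}

\begin{lem}
The function $\phi$ is a nonzero multiple of $\phi_f$.
\end{lem}
\begin{proof}
Let $\eta\in B^\times$, and replace $(g,P)$ by $(\eta g,\rho(\eta)P)$. This multiplies $P^g$ by $\Nm(\eta)^r$, by \eqref{eq:rho}. It multiplies the right side of \eqref{eq:avatar} by the same number, by the product formula. So $\phi(\eta g)=\phi(g)$. For $\gamma\in\Sigma^{(n)}$ we have $P^g|\gamma=P^{g\gamma}$, whence
\[
(\gamma\phi(g\gamma))(P^g)=p^{nr}c_0\,|\Nm g|_{\mathbb A}^{-r}\,\langle P,\mathbf f(g\gamma)\rangle .
\]
Taking $n=0$ gives the transformation law under $I$, and invariance under $\prod_{q\neq p}R_q^\times$ is clear. Taking $n=1$ gives $U_p\phi=\alpha\phi$. For $q\nmid Np$, the factor $|\Nm g|_{\mathbb A}^{-r}$ likewise multiplies the eigenvalue of $T_q$ by $q^r$. So $\phi$ is a nonzero element of $S(L_k)$ with the eigenvalues of $f$.
\end{proof}

We scale $\mathbf f$ so that $\phi=\phi_f$. This fixes $\Omega_{f,N^-}$.

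\subsection{Evaluation at critical characters}
\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By the definitions, $(\varepsilon^r\hchi)(\xi)=|\Nm\xi|_{\mathbb A}^r\,\chi(\xi)P_m(\xi_p)$. Let $n\geq\max(s,1)$ and $g=\xi\varsigma^{(n)}$. As $\chi$ is trivial on $\cO_{n,p}^\times$, Lemma \ref{lem:basis} gives
\begin{equation}\label{eq:poly}
\hchi_{\xi,n}(z)=(\varepsilon^r\hchi)(\xi)\,P_m(1+p^n\omega z)=|\Nm\xi|_{\mathbb A}^r\,\chi(\xi)\,P_m^g(z).
\end{equation}
This is a polynomial of degree $\leq k-2$, so $\Phi_f(g)$ and $\phi_f(g)$ agree on it. By \eqref{eq:avatar} and \eqref{eq:tame},
\[
\Phi_f(g)(\hchi_{\xi,n})=p^{nr}\chi(\xi)\,\langle\mathbf v_m^*,\mathbf f(g)\rangle .
\]
Proposition \ref{prop:level} now reads
\begin{equation}\label{eq:exact}
\tmu_f(\hchi)=\Theta_n(\chi),
\end{equation}
and Theorem \ref{thm:CH} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
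Let $\ell=\phi_f(\xi\varsigma^{(n)})$. The polynomial $\ell((Y-zX)^{2r})$ has integral coefficients. Substituting $Y=T_1+T_2$ and $X=-p^n(\omega T_1+\overline\omega T_2)$ gives
\[
\ell\Big(\big(T_1(1+p^n\omega z)+T_2(1+p^n\overline\omega z)\big)^{2r}\Big)\equiv\ell(1)\,(T_1+T_2)^{2r}\pmod{p^n}.
\]
Comparing the coefficients of $T_1^{r+m}T_2^{r-m}$, we find
\[
\binom{2r}{r+m}\ell\big(P_m(1+p^n\omega z)\big)\equiv\binom{2r}{r+m}\ell(1)\pmod{p^n\cO_{\C_p}}.
\]
The number $(\varepsilon^r\hchi)(\xi)$ is a unit, as $\tG_\infty$ is compact. Multiply by $\alpha^{-n}(\varepsilon^r\hchi)(\xi)$ and sum over $\Xi_n$. By \eqref{eq:poly} and Proposition \ref{prop:level}, the result is the stated congruence. If $k=2$, then $P_m=1$ and the two sides are equal. If $h<1$, then $p^n\alpha^{-n}\to0$.
\end{proof}

\section{Remarks on the statement}\label{sec:remarks}

\subsection{The conjugates are needed}\label{subsec:example}
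Take $k=2$, $N=11$, $p=3$ and $K=\Q(\sqrt{-47})$, and let $\alpha$ be the unit root of $T^2+T+3$. The maximal orders of $B$ have two ideal classes, on which the quaternionic newform takes the values $2$ and $-3$. Up to a common scalar, every value of its $p$-stabilization is $x-y/\alpha$ with $x,y\in\{2,-3\}$. As $\alpha$ is irrational, the total mass $\Phi_f(g)(1)$ is nonzero for \emph{every} $g\in\widehat B^\times$.

On the other hand, Gross's formula \cite{Gross} expresses $L(f/K,1)$ as a multiple of $(n_1-n_2)^2$, where $n_1$ and $n_2$ count the integer solutions of
\begin{align*}
x^2+11y^2+11z^2&=47,&&x\equiv y\ (2),\\
x^2+11y^2+33z^2&=141,&&x\equiv y\ (3),\quad y\equiv z\ (2).
\end{align*}
The solutions are $(\pm6,0,\pm1)$, $(\pm5,\pm1,\pm1)$ for the first equation and $(\pm3,0,\pm2)$, $(\pm3,\pm3,\pm1)$ for the second. So $n_1=n_2=12$ and $L(f/K,1)=0$. No single value of $\Phi_f$ has the interpolation property at the trivial character.

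\subsection{The auxiliary choices}
Conjugating the identification $B_q\simeq\mathrm M_2(\Q_q)$ at a prime $q\nmid Np$ by an element of $K_q^\times$ translates $\tmu_f$ by an element of $\tG_\infty$. The factor $\chi(\mathfrak N^+)$, which we have quoted from \cite{CH}, is thus tied to these choices: changing them multiplies it by the value of $\hchi$ at a fixed group element. The identity \eqref{eq:exact} holds for every choice, and the translation cancels in $L_p(K_\infty,f)$.

\end{document}
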